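\documentclass[11pt,oneside]{amsart}
\usepackage[marginratio={1:1,1:1}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bI}{\mathbf{I}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
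\DeclareMathOperator{\Thom}{Th}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{K3 surfaces with the same stable motivic homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huybrechts showed that derived equivalent K3 surfaces have isomorphic rational Chow motives.
We prove that, after blowing up one point on each, they are isomorphic in the stable motivic
homotopy category over $\C$, with no prime inverted. For K3 surfaces without real multiplication
we prove the converse, and we show that two such surfaces have the same stable motivic homotopy type
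exactly when their unpolarized integral Hodge structures are isomorphic.
Arbitrarily many K3 surfaces can share one stable motivic homotopy type.
\end{abstract}

\maketitle

A smooth complex projective variety $X$ has a suspension spectrum $\Sigma^\infty X_+$ in
the $\PP^1$-stable motivic homotopy category $\SH(\C)$ of Morel and Voevodsky.
This object determines every representable cohomology theory of $X$, such as its Chow groups,
algebraic and Hermitian K-theory, Witt groups and algebraic cobordism.
We call two varieties \emph{stably homotopy equivalent} if their suspension spectra are isomorphic.
This paper is about the Torelli problem for this invariant: when are two K3 surfaces stably
homotopy equivalent?

\medskip
With rational coefficients, this is a question about Chow motives.
Huybrechts proved that derived equivalent K3 surfaces have isomorphic rational motives \cite{HuyD},
as predicted by Orlov \cite{Orlov}. He conjectured that the rational motive of a K3 surface is
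classified by its unpolarized rational Hodge structure \cite[Conj.~0.3]{HuyI}.
Fu and Vial \cite{FV} made the isomorphism multiplicative, and showed that the integral motive
together with its multiplicative structure determines the surface.
Our first result lifts Huybrechts' theorem to $\SH(\C)$.
We say that $S$ has \emph{no real multiplication} if every self-adjoint Hodge endomorphism
of its rational transcendental lattice $T(S)_\Q$ is a rational number.
This holds for the very general member of every moduli space of lattice polarized K3 surfaces.

\begin{maintheorem}[see Thm.~\ref{Blowups}]\label{MainA}
Let $S$ and $S'$ be complex projective K3 surfaces, with points $x\in S$ and $x'\in S'$.
If $S$ and $S'$ are derived equivalent, then $\Bl_xS$ and $\Bl_{x'}S'$ are stably homotopy equivalent.
The converse holds when $S$ has no real multiplication.
\end{maintheorem}

The blow-up cannot be omitted in general. Let $m$ be the greatest common divisor of all
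intersection numbers of divisors on $S$. To a Hodge isometry $\varphi\colon T(S)\to T(S')$
we attach a determinant $\delta(\varphi)\in(\Z/m\Z)^\times/\pm1$, which is the only obstruction.

\begin{maintheorem}[see Thm.~\ref{Torelli}]\label{MainB}
Let $S$ and $S'$ be complex projective K3 surfaces, where $S$ has no real multiplication.
Then these conditions are equivalent:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $S$ and $S'$ are stably homotopy equivalent;
\item $S$ and $S'$ have isomorphic integral Chow motives;
\item $\HH^2(S,\Z)$ and $\HH^2(S',\Z)$ are isomorphic as Hodge structures, disregarding the intersection forms;
\item There is a Hodge isometry $\varphi\colon T(S)\to T(S')$ with $\delta(\varphi)=\pm1$.
\end{enumerate}
\end{maintheorem}

The implication (iv) $\Rightarrow$ (i) holds for all projective K3 surfaces.
It gives arbitrarily large sets of non-isomorphic K3 surfaces of Picard number two with
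the same suspension spectrum. In contrast, a very general K3 surface of any degree is determined,
among K3 surfaces, by its suspension spectrum.

\medskip
The closest earlier work appears to be the recent preprints \cite{IntK3,TateStable}, on integral Chow motives of
derived equivalent K3 surfaces and on Tate-stable equivalence of motives. We were not able to consult their full texts,
and we claim no priority for statements that concern only Chow motives or Hodge structures.
For the latter, see also Efimov \cite{Efimov}.
Our contribution is the passage to $\SH(\C)$, which is not formal.
The functor from spectra to motives is conservative on compact objects \cite{Bachmann},
but it is not injective on isomorphism classes: consider $\PP^1\times\PP^1$ and $\Bl_x\PP^2$.
We show that a correspondence between simply connected surfaces $X$ and $Y$ lifts to $\SH(\C)$
if and only if a twisted Steenrod square vanishes in $\CH^3(X\times Y)/2$.
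For K3 surfaces we do not know whether this group injects into cohomology.
The main work is to compute the obstruction, modulo rational equivalence, for the second Chern class
of a universal sheaf.

\section{Lattices}
Throughout, surfaces are smooth, projective and simply connected over $\C$.
Our reference for K3 surfaces and lattices is \cite{HuyK3}.

\medskip
For a lattice $N$, write $\Disc N=N^\vee/N$, and let $\overline{x}$ be the class of $x\in N^\vee$.
For a surface $X$, the sublattices $\NS(X)$ and $T(X)$ of the unimodular lattice $\HH^2(X,\Z)$ are
orthogonal complements of each other. This identifies $\Disc T(X)$ with $\Disc\NS(X)$ in such a way that
\begin{equation}\label{glue}
\HH^2(X,\Z)=\{(t,x)\in T(X)^\vee\oplus\NS(X)^\vee\mid \overline{t}=\overline{x}\}.
\end{equation}
In particular, $\HH^2(X,\Z)/T(X)=\NS(X)^\vee$. An isometry $\varphi\colon T(X)\to T(Y)$ induces
an isomorphism $\overline{\varphi}\colon\Disc\NS(X)\to\Disc\NS(Y)$.
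By a \emph{Hodge isomorphism} we mean an isomorphism of integral Hodge structures, which need not
be an isometry.

\begin{lemma}\label{Gluing}
A Hodge isometry $\varphi\colon T(X)\to T(Y)$ extends to a Hodge isomorphism
$\HH^2(X,\Z)\to\HH^2(Y,\Z)$ if and only if $\overline{\varphi}$ lifts to a group isomorphism
$g\colon\NS(X)^\vee\to\NS(Y)^\vee$. In that case $\varphi\oplus g$ is such an extension.
\end{lemma}
\begin{proof}
An extension respects both $T$ and $\NS$. It therefore induces an isomorphism $g$ on the quotients by $T$,
and $g$ lifts $\overline\varphi$ by \eqref{glue}. The converse is immediate from \eqref{glue}.
\end{proof}

Now let $\varphi\colon T(S)\to T(S')$ be a Hodge isometry for K3 surfaces $S$ and $S'$.
The lattices $N=\NS(S)$ and $N'=\NS(S')$ have the same rank $\rho$, and their Gram matrices have the same
elementary divisors $d_1\mid\dots\mid d_\rho$. The first one, $m=d_1$, is the greatest common
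divisor of all intersection numbers. As $N\subset mN^\vee$, the group
$\Disc N\otimes\Z/m\Z=N^\vee/mN^\vee$ is free of rank $\rho$ over $\Z/m\Z$.

\begin{definition}
We let $\delta(\varphi)\in(\Z/m\Z)^\times/\pm1$ be the determinant of $\overline\varphi\otimes\Z/m\Z$
with respect to $\Z$-bases of $N^\vee$ and $N'^\vee$.
\end{definition}

This invariant is multiplicative under composition. The next lemma is the known classification of
generating tuples of a finite abelian group, see \cite{DG}.

\begin{lemma}\label{Bases}
There are bases $x_1,\dots,x_\rho$ of $N^\vee$ and $x'_1,\dots,x'_\rho$ of $N'^\vee$,
and an integer $u$ prime to $2m$, such that $mx'_1\in N'$ and
\[\overline\varphi(\overline{x}_1)=u\,\overline{x}'_1,\qquad
\overline\varphi(\overline{x}_i)=\overline{x}'_i\quad(i\geq2).\]
\end{lemma}
\begin{proof}
Choose the $x'_i$ such that the $d_ix'_i$ form a basis of $N'$.
Start with any basis of $N^\vee$ and put $a_i=\overline\varphi(\overline{x}_i)$.
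Suppose $\rho\geq2$. The last coordinates of the $a_i$ generate $\Z/d_\rho\Z$, so after a change of basis
they are $0,\dots,0,1$. Then $\Disc N'=A\oplus\langle a_\rho\rangle$ with
$A=\langle\overline{x}'_1,\dots,\overline{x}'_{\rho-1}\rangle$, and $a_1,\dots,a_{\rho-1}$ generate $A$.
Subtracting a combination of $x_1,\dots,x_{\rho-1}$ from $x_\rho$, we get $a_\rho=\overline{x}'_\rho$.
Repeat the argument for $A$. In the end $a_1=u\overline{x}'_1$ with $u$ prime to $m$.
If $u$ is even, replace it by $u+m$.
\end{proof}

It is well known that $\varphi$ extends to an isometry once a hyperbolic plane is added to $N$ and $N'$;
see \cite[Ch.~14,~16]{HuyK3}, and \cite[Sec.~3.1]{Brakkee} for an explicit instance.
For Hodge isomorphisms, a summand of rank one is enough.

\begin{proposition}\label{Extension}
Let $X=\Bl_xS$ and $Y=\Bl_{x'}S'$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The isometry $\varphi$ extends to a Hodge isomorphism $\HH^2(S,\Z)\to\HH^2(S',\Z)$
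if and only if $\delta(\varphi)=\pm1$.
\item It always extends to a Hodge isomorphism $f\colon\HH^2(X,\Z)\to\HH^2(Y,\Z)$
with $f(K_X)\equiv K_Y$ modulo $2$.
\item We have $\delta(\varphi)^2=1$ in $\Z/m\Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) An isomorphism $g$ as in Lemma~\ref{Gluing} has determinant $\pm1$. Conversely, if
$u\equiv\pm1$ modulo $m$ in Lemma~\ref{Bases}, put $g(x_1)=\pm x'_1$ and $g(x_i)=x'_i$ for $i\geq 2$.

(ii) Let $e=K_X$ and $e'=K_Y$ be the exceptional classes, so $\NS(X)^\vee=N^\vee\oplus\Z e$ and
$\NS(Y)^\vee=N'^\vee\oplus\Z e'$. Choose integers $b,c$ with $uc-2mb=1$ and set
\[g(x_1)=ux'_1+be',\qquad g(e)=2mx'_1+ce',\qquad g(x_i)=x'_i\quad(i\geq2).\]
This is an isomorphism lifting $\overline\varphi$. As $c$ is odd and $mx'_1\in N'$,
we have $g(e)-e'\in2\NS(Y)$.

(iii) Let $G,G'$ be Gram matrices of $N,N'$, and let $P$ be an integral matrix lifting $\overline\varphi$ in the dual bases.
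Since $\overline\varphi$ preserves the $\Q/\Z$-valued pairings, $P^tG'^{-1}P=G^{-1}+B$ with $B$ integral.
Using $\det G=\det G'$, we find $(\det P)^2=\det(1+GB)\equiv1$ modulo $m$.
\end{proof}

The argument for the following lemma is taken from \cite[Sec.~3]{Efimov}.

\begin{lemma}\label{NoRM}
Let $X,Y$ be the K3 surfaces $S,S'$ or blow-ups of them, and suppose that $S$ has no real multiplication.
Then every Hodge isomorphism $f\colon\HH^2(X,\Z)\to\HH^2(Y,\Z)$ restricts to an isometry $T(S)\to T(S')$.
\end{lemma}
\begin{proof}
The map $f$ respects $T$ and $\NS$, so it preserves the index of $T\oplus\NS$ in $\HH^2$.
Hence $T(S)$ and $T(S')$ have the same discriminant up to sign.
On $T(S)$ we can write $(f(a),f(b))=(ua,b)$ for a self-adjoint Hodge endomorphism $u$ of $T(S)_\Q$.
Then $u\in\Q$, and comparing discriminants gives $u=\pm1$.
Evaluating on a holomorphic two-form and its conjugate shows that $u>0$.
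\end{proof}

\section{Correspondences and stable maps}
Let $X$ and $Y$ be surfaces. Morphisms from the integral motive of $X$ to that of $Y$ are correspondences
$\gamma\in\CH^2(X\times Y)$, both for Chow motives and in Voevodsky's category \cite[Lect.~20]{MVW}.
We write $\gamma_*$ for the action on cohomology and $\gamma^t$ for the transpose.
Put $\Ch^i=\CH^i/2$ and let $\Sq^2\colon\Ch^i\to\Ch^{i+1}$ be the Steenrod square \cite{Brosnan}.
It is a derivation, commutes with pullback, and is compatible with the topological Steenrod square.

\subsection{The lifting obstruction}
We use Morel's homotopy $t$-structure on $\SH(\C)$ \cite{Morel04,Morel12}.
Its heart consists of the homotopy modules $\mathbf{F}=(\mathbf{F}_n)_{n\in\Z}$.
The sphere spectrum $\one$ and the motivic cohomology spectrum $H\Z$ are connective, and the unit
$\one\to H\Z$ induces on $\pi_0$ the projection $\bK^{MW}_*\to\bK^M_*$ from Milnor--Witt to Milnor K-theory.

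Put $P=X\times Y$, let $V$ be the pullback to $P$ of the tangent bundle of $Y$, and let $\mL=\det V$.
By Atiyah duality \cite{Riou}, the Thom spectrum $\Theta=\Thom_P(-V)$ is the smash product of $\Sigma^\infty X_+$
and the dual of $\Sigma^\infty Y_+$. So the passage from stable maps to correspondences is the map
\[[\Sigma^\infty X_+,\Sigma^\infty Y_+]=[\Theta,\one]\longrightarrow[\Theta,H\Z]=[\Theta,\pi_0H\Z]=\CH^2(P).\]
For a homotopy module $\mathbf F$ one has
\begin{equation}\label{RS}
[\Theta,\Sigma^i\mathbf F]=\HH^{i+2}(P,\mathbf F_2(\mL)).
\end{equation}
These groups are computed by the Rost--Schmid complex, whose term of degree $j$ is the sum, over the points $z$ of
codimension $j$, of twisted copies of $\mathbf F_{2-j}(\C(z))$; see \cite[Ch.~5]{Morel12} and \cite{Feld}.
Moreover,
\begin{equation}\label{Vanishing}
[\Theta,F]=0\quad\text{for }F\in\SH(\C)_{\geq3}.
\end{equation}
Indeed, the Nisnevich sheaf of spectra $U\mapsto\mathrm{Map}(\Thom_U(-V),F)$ on $P$ has no homotopy sheaves in degrees
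below five, and $P$ has cohomological dimension at most four.

\begin{theorem}\label{Lifting}
A correspondence $\gamma\in\CH^2(X\times Y)$ is induced by a map $\Sigma^\infty X_+\to\Sigma^\infty Y_+$
if and only if
\[\Sq^2\gamma+K_Y\cdot\gamma=0\quad\text{in }\Ch^3(X\times Y).\]
\end{theorem}
\begin{proof}
We first decide when $\gamma$ lifts to $[\Theta,\pi_0\one]=\HH^2(P,\bK^{MW}_2(\mL))$.
Let $\bI^j$ be the powers of the fundamental ideal in the Witt sheaf. The exact sequence
\[0\to\bI^3(\mL)\to\bK_2^{MW}(\mL)\to\bK_2^M\to0\]
gives an obstruction in $\HH^3(P,\bI^3(\mL))$. Its image in $\HH^3(P,\bI^3/\bI^4)=\Ch^3(P)$ is
$\Sq^2\gamma+c_1(\mL)\gamma$, by \cite[Thm.~1.1]{Totaro} and \cite[Thm.~3.4.1]{AF}.
As $\C(P)$ is a $C_4$-field, $\bI^5$ vanishes on $P$. By the Milnor conjecture \cite{OVV}, $\bI^4(\mL)$ is
then the sheaf $\mathcal H^4$ of unramified cohomology with $\Z/2\Z$-coefficients.
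The Bloch--Ogus spectral sequence \cite{BO} gives $\HH^3(P,\mathcal H^4)=\HH^7(P,\Z/2\Z)$, which is zero because
$P$ is simply connected. So $\HH^3(P,\bI^3(\mL))$ injects into $\Ch^3(P)$.
Thus $\gamma$ has a lift $\widetilde\gamma\in[\Theta,\pi_0\one]$ if and only if $\Sq^2\gamma+K_Y\gamma=0$.
This proves that the condition is necessary.

Assume that $\widetilde\gamma$ exists. A point $y\in Y$ splits $\one$ off from $\Sigma^\infty Y_+$.
Dually, we get $\Theta=\Sigma^\infty X_+\oplus\Theta'$, where the projection to the first summand
is the collapse map for $X\times\{y\}\subset P$. We claim that
\begin{equation}\label{TopCell}
[\Theta',\Sigma^2\pi_1\one]=0.
\end{equation}
Equivalently, the Gysin map of $X\times\{y\}$ surjects onto $[\Theta,\Sigma^2\pi_1\one]$.
By \eqref{RS}, this group is the fourth cohomology of a Rost--Schmid complex. It is therefore a quotient of
$\bigoplus_{z\in P(\C)}A$, where $A=(\pi_1\one)_{-2}(\C)=[S^{3,2},\one]$.
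Every element of $A$ defines a morphism of homotopy modules $\bK^{MW}_{*+2}\to(\pi_1\one)_*$, so we obtain a surjection
\[\HH^4(P,\bK_4^{MW}(\mL))\otimes A\twoheadrightarrow[\Theta,\Sigma^2\pi_1\one].\]
Since $\bI^5=0$, the first factor is $\CH_0(P)$. Its subgroup of degree zero is divisible, and $A\cong\Z/24\Z$
by \cite{RSO}. Hence the target is generated by classes supported at any single point of $P$.
Taking this point on $X\times\{y\}$ proves \eqref{TopCell}.

The obstruction to lifting $\widetilde\gamma|_{\Theta'}$ to $[\Theta',\one]$ lies in $[\Theta',\Sigma\tau_{\geq1}\one]$.
By \eqref{Vanishing} this group injects into $[\Theta',\Sigma^2\pi_1\one]$, so it is zero.
The other component of $\gamma$ lies in $[\Sigma^\infty X_+,H\Z]=\Z$, and is induced by a multiple of the
structure map $\Sigma^\infty X_+\to\one$. So $\gamma$ is in the image of $[\Theta,\one]$.
\end{proof}

\subsection{Decomposable classes}
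A class in $\CH^*(X\times Y)$ or $\Ch^*(X\times Y)$ is \emph{decomposable} if it is a sum of exterior products.
Such classes form a subring, which modulo two is preserved by $\Sq^2$.
The composition of a decomposable class with any correspondence, in either order, is decomposable.
Decomposable classes act trivially on $T(X)$.

\begin{lemma}\label{Dec}
\begin{enumerate}[label=\emph{(\roman*)}]
\item A decomposable class in $\Ch^3(X\times Y)$ that vanishes in $\HH^6(X\times Y,\Z/2\Z)$ is zero.
\item If $\nu\in\CH^2(X\times X)$ is decomposable and homologically trivial, then $\nu\circ\nu=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\CH_0(X)/2=\Z/2\Z$, and $\Pic(X)$ is a direct summand of the group $\HH^2(X,\Z)$; likewise for $Y$.
This gives (i). It also shows that $\nu=z\times X+X\times z'$ with zero-cycles $z,z'$ of degree zero, which gives (ii).
\end{proof}

\begin{definition}
A correspondence $\gamma\in\CH^2(X\times Y)$ is \emph{admissible} if the classes
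\[\gamma^t\circ\gamma-\Delta_X,\qquad\gamma\circ\gamma^t-\Delta_Y,\qquad\Sq^2\gamma+K_Y\cdot\gamma\]
are decomposable, the first two in $\CH^2$ and the last in $\Ch^3$.
\end{definition}

\begin{proposition}\label{Realize}
Let $f\colon\HH^2(X,\Z)\to\HH^2(Y,\Z)$ be a Hodge isomorphism with $f(K_X)\equiv K_Y$ modulo $2$.
Suppose that $f$ agrees on $T(X)$ with $\gamma_*$ for an admissible $\gamma$.
Then $f$ is induced by an isomorphism $\Sigma^\infty X_+\cong\Sigma^\infty Y_+$.
\end{proposition}
\begin{proof}
On $\HH^2$, the morphism of Hodge structures $f-\gamma_*$ factors through $\NS(X)^\vee$, so its image lies in $\NS(Y)$.
It is thus given by an element of $\NS(X)\otimes\NS(Y)$. Add this element to $\gamma$, together with suitable multiples of
$X\times\mathrm{pt}$ and $\mathrm{pt}\times Y$. We obtain a correspondence $\alpha$ that differs from $\gamma$ by a decomposable
class, and that acts as $f$ on $\HH^2$ and as the identity of $\Z$ on $\HH^0$ and $\HH^4$.
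As $\gamma^t_*=f^{-1}$ on $T(Y)$, we similarly get a correspondence $\beta$ from $\gamma^t$ and $f^{-1}$.
The classes $\beta\circ\alpha-\Delta_X$ and $\alpha\circ\beta-\Delta_Y$ are decomposable and homologically trivial.
They are nilpotent by Lemma~\ref{Dec}, so $\alpha$ is an isomorphism of integral motives.

The class $\Sq^2\alpha+K_Y\alpha$ is decomposable. In cohomology, write
\[[\alpha]=\mathrm{pt}\otimes1+1\otimes\mathrm{pt}+\textstyle\sum_i a_i\otimes b_i,\qquad
f(a)=\sum_i(a,a_i)b_i.\]
Modulo two we have $\Sq^2(a_i\otimes b_i)=a_i^2\otimes b_i+a_i\otimes b_i^2=(K_X+K_Y)\cdot(a_i\otimes b_i)$. Therefore
\[\Sq^2[\alpha]+K_Y[\alpha]=\mathrm{pt}\otimes\bigl(f(K_X)+K_Y\bigr)=0.\]
By Lemma~\ref{Dec} and Theorem~\ref{Lifting}, $\alpha$ is induced by a map $\Sigma^\infty X_+\to\Sigma^\infty Y_+$.
Bachmann \cite{Bachmann} proved that over a field of characteristic zero and finite 2-cohomological dimension,
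a map of compact motivic spectra is invertible as soon as its motive is. So our map is an isomorphism.
\end{proof}

\section{The universal sheaf}\label{Universal}
We will now produce admissible correspondences between K3 surfaces.
Let $L$ be a primitive ample class on a K3 surface $S$, with $(L)^2=2rs$ for coprime positive integers $r,s$.
Denote by $M=M_L(r,L,s)$ the moduli space of Gieseker $L$-semistable sheaves with Mukai vector $(r,L,s)$.
Their rank $r$ is prime to their Euler characteristic $r+s$. So they are all stable,
and there is a universal sheaf $\mE$ on $S\times M$. By results of Mukai, $M$ is a K3 surface and $\mE$ is the
kernel of a derived equivalence, see \cite[Ch.~10,~16]{HuyK3}.

\begin{theorem}\label{Admissible}
The correspondence $c_2(\mE)\in\CH^2(S\times M)$ is admissible.
\end{theorem}

Here is an outline of the proof. The conditions on $\gamma^t\circ\gamma$ and $\gamma\circ\gamma^t$ hold for every
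Fourier--Mukai equivalence. For the third condition, the splitting principle gives
\[\Sq^2c_2(\mE)\equiv\theta(\mE):=c_3(\mE)+c_1(\mE)c_2(\mE)\pmod 2.\]
To control $\theta(\mE)$, we compose it with $c_2(\mE)$, which amounts to integrating over $M$.
If $\Pic(S)=\Z L$, the Brill--Noether theory of Markman \cite{Markman} and Yoshioka \cite{Yoshioka} turns this into an integral over
a Hilbert scheme $S^{[n]}$. We treat that integral by the induction of Ellingsrud, G\"ottsche and Lehn \cite{EGL},
which Voisin \cite{Voisin} applied to Chow groups. The usual induction divides by $n!$, which we cannot afford.
We avoid this by removing points from a subscheme only at a marked point of $S$.
The general case follows by specialization.

\medskip
Before giving the proof, we check that these moduli spaces account for all Hodge isometries.

\begin{proposition}\label{NormalForm}
Let $\varphi\colon T(S)\to T(S')$ be a Hodge isometry for K3 surfaces $S,S'$.
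There are $r,L,s$ as above and an isomorphism $S'\cong M_L(r,L,s)$ under which $\varphi=\pm c_2(\mE)_*|_{T(S)}$.
\end{proposition}
\begin{proof}
For any $r,L,s$, the class $c_1(\mE)$ is decomposable. Hence the cohomological Fourier--Mukai transform restricts to the isometry
$-c_2(\mE)^t_*\colon T(M)\to T(S)$, whose inverse is its adjoint $-c_2(\mE)_*$.
If $\rho(S)=1$, every Fourier--Mukai partner of $S$ has the form $M_L(r,L,s)$ \cite[Thm.~2.1]{HLOY}.
As $T(S)$ has odd rank, its only Hodge isometries are $\pm\id$ \cite[Cor.~3.3.5]{HuyK3}, and we are done.

Let $\rho(S)\geq2$. Extend $\varphi$ to a Hodge isometry $\widetilde\varphi$ of Mukai lattices and put
$v=(r,\ell,s)=\widetilde\varphi^{-1}(0,0,1)$. Then $(\ell)^2=2rs$, and no prime divides $r$, $s$ and all $(\ell,D)$ for $D\in\NS(S)$.
We may change $\widetilde\varphi$, and hence $v$, by the following isometries, which act on $T(S)$ as $\pm\id$:
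multiplication by $-1$, the exchange of $r$ and $s$, and
\[e^D\colon(r,\ell,s)\mapsto\bigl(r,\ \ell+rD,\ s+(\ell,D)+r(D)^2/2\bigr),\qquad D\in\NS(S).\]
With these we first achieve $r>0$, and then $\gcd(r,s)=1$.

We claim that there is an ample $\ell'\equiv\ell$ modulo $r^2\NS(S)$ such that every prime dividing $\ell'$ divides
both $r$ and $\ell$. Write $\ell=\sum a_ih_i$ in a basis with $h_1$ ample. Adding $r^2h_2$ if necessary, assume $a_2\neq0$.
There are arbitrarily large $k$ such that $a_1+kr^2$ is divisible by none of the primes that divide $a_2$ but not $r$.
Then $\ell'=\ell+kr^2h_1$ works. We can replace $\ell$ by $\ell'$ using some $e^{rD}$, which preserves $r$ and the class of $s$ modulo $r$.
After this step $s>0$, and no prime factor of $s$ divides $\ell$.
Exchange $r$ and $s$ and repeat the step. Now $L=\ell$ is primitive and ample.

Let $M=M_L(v)$. The composition of the Fourier--Mukai transform from $M$ to $S$ with $\widetilde\varphi$ fixes $(0,0,1)$.
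So it induces a Hodge isometry $\HH^2(M,\Z)\to\HH^2(S',\Z)$.
By the global Torelli theorem, this comes from an isomorphism $M\cong S'$, up to a sign and reflections in $(-2)$-curves.
The reflections act trivially on the transcendental lattice.
\end{proof}

\subsection{Integrals over Hilbert schemes}
Let $S$ be a K3 surface with a line bundle $L$. Denote by $\mI_n$ the universal ideal sheaf on $S^{[n]}\times S$, and
by $L^{[n]}$ the bundle on $S^{[n]}$ with fibres $\HH^0(L|_Z)$.
Put $U=(S\times S)\setminus\Delta$, and let $\mI_n^{(1)},\mI_n^{(2)}$ be the two pullbacks of $\mI_n$ to $S^{[n]}\times U$.
Let
\[R_n\subset\CH^*(S^{[n]}\times U)\]
be the subring generated, over $\Z$, by the Chern classes of $\mI_n^{(1)}$, $\mI_n^{(2)}$ and $L^{[n]}$, and by
the decomposable classes of $S\times S$. In particular, $R_0$ consists of the restrictions of decomposable classes to $U$.

\begin{lemma}\label{IntegralEGL}
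The pushforward along $\pi\colon S^{[n]}\times U\to U$ maps $R_n$ into $R_0$.
\end{lemma}
\begin{proof}
We use induction on $n$. A monomial in the generators that involves no $c_i(\mI_n^{(1)})$ with $i>0$ is the exterior product of a class on the first copy of $S$
and a class on the remaining factors. Its pushforward lies in $R_0$.
As $c_1(\mI_n)=0$, it remains to treat $c_{k+2}(\mI_n^{(1)})\cdot\alpha$ for $k\geq0$ and $\alpha\in R_n$.

Let $H=\{Z'\subset Z\}\subset S^{[n-1]}\times S^{[n]}$ be the nested Hilbert scheme, which is smooth.
Let $q\colon H\to S$ be the residual point, and let $\Lambda$ be the line bundle with fibres $I_{Z'}/I_Z$. Put $\lambda=c_1(\Lambda)$.
For the maps $a=(Z',q)\colon H\to S^{[n-1]}\times S$ and $b=(Z,q)\colon H\to S^{[n]}\times S$, we have
\begin{equation}\label{Segre}
a_*(\lambda^k)=(-1)^kc_k(-\mI_{n-1}),\qquad b_*(\lambda^k)=(-1)^kc_{k+2}(\mI_n),
\end{equation}
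see \cite[Sec.~1]{EGL}, \cite[Sec.~6]{MN} and \cite[(2.22)]{Negut}.
Both formulas hold integrally. Indeed, take a locally free resolution $0\to F_1\to F_0\to\mI\to0$ of the relevant ideal sheaf.
By \cite[Prop.~6.5,~6.6]{MN}, $H$ is the zero scheme of a regular section in a projective bundle: for $a$ it parametrizes the
rank one quotients of $F_0$ that kill $F_1$, and for $b$ the lines in $F_1$ that map to zero in $F_0$.
Then \eqref{Segre} follows from the definition of Segre classes.

On $H\times S$ there is an exact sequence $0\to\mI_n\to\mI_{n-1}\to\Lambda\otimes\mO_\Gamma\to0$, where $\Gamma$ is the graph of $q$.
It gives the following identities in $K_0(H)$:
\[b^*[\mI_n]=a^*[\mI_{n-1}]-[\Lambda]\cdot q^*\bigl(2[\mO_S]-[\Omega_S]\bigr),\qquad
[L^{[n]}]=[L^{[n-1]}]+[\Lambda\otimes q^*L].\]
Both $a\times\id$ and $b\times\id$ are maps over $S\times S$. The preimage of $U$ is $(H\times S)\setminus\Gamma$, and there the
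pullbacks of $\mI_n^{(2)}$ and $\mI_{n-1}^{(2)}$ agree. It follows that
\[(b\times\id)^*\alpha=\textstyle\sum_j\lambda^j\cdot(a\times\id)^*\alpha_j\]
with $\alpha_j\in R_{n-1}$. By \eqref{Segre} and the projection formula,
\[\pi_*\bigl(c_{k+2}(\mI_n^{(1)})\cdot\alpha\bigr)=\textstyle\sum_j(-1)^j\,\pi_*\bigl(c_{j+k}(-\mI_{n-1}^{(1)})\cdot\alpha_j\bigr),\]
and the right-hand side lies in $R_0$ by induction.
\end{proof}

\subsection{A Grassmann bundle over the moduli space}
In this subsection we assume $\Pic(S)=\Z L$ and $r\geq2$.
The next two lemmas are special cases of the theory in \cite{Markman,Yoshioka}.
We include proofs because we need the scheme structure.
A torsion free sheaf with $c_1=L$ is stable if and only if all its subsheaves of smaller rank have degree at most zero.

\begin{lemma}\label{Stable}
Let $0\to\mO_S\to F'\to F\to0$ be exact, with $F$ of positive rank and $c_1(F)=L$.
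If $F'$ is stable, then so is $F$. If $F$ is stable and the sequence does not split, then $F'$ is stable.
\end{lemma}
\begin{proof}
Let $F'$ be stable. Taking preimages in $F'$, we see that subsheaves of $F$ of smaller rank have degree at most zero.
So the torsion of $F$ has finite length. Its preimage is torsion free and contains $\mO_S$ with finite colength, hence equals $\mO_S$.
Thus $F$ is torsion free and stable.

Let $F$ be stable, and suppose that $F''\subset F'$ has smaller rank and positive degree.
Its image in $F$ has positive degree, so it has full rank and finite colength. Then $F''$ injects into $F$,
and the sequence splits over $F''$. As $\Ext^1(F/F'',\mO_S)=0$, the sequence splits.
\end{proof}

Since $\HH^1(S,\mO_S)=0$, the lemma can be applied repeatedly. Put $n=(r-1)(s+1)+1$.
For $E\in M$, any $r-1$ independent sections give an exact sequence
\[0\to\mO_S^{\oplus(r-1)}\to E\to I_Z\otimes L\to0\]
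with $Z\in S^{[n]}$. Conversely, the extension of a stable sheaf $F$ with $c_1(F)=L$ by $\mO_S^{\oplus k}$
defined by $k$ independent classes in $\Ext^1(F,\mO_S)=\HH^1(F)^\vee$ is stable.
The vector $(r+1,L,s+1)$ has square less than $-2$, so it is not the Mukai vector of a stable sheaf. Hence
\begin{equation}\label{hone}
h^1(E)=0\quad\text{for all }E\in M,\qquad h^1(I_Z\otimes L)\leq r-1\quad\text{for all }Z\in S^{[n]}.
\end{equation}
Also $h^2(E)=0$ by stability, so the spaces $\HH^0(E)$ form a bundle of rank $r+s$ on $M$.
Let $p\colon G\to M$ be the Grassmann bundle of its subspaces of dimension $r-1$.
Denote the universal subbundle by $W$, and the quotient, of rank $s+1$, by $Q$.
We obtain a morphism $j\colon G\to S^{[n]}$, a line bundle $A$ on $G$, and an exact sequence on $S\times G$
\begin{equation}\label{UnivSeq}
0\to W\to p^*\mE\to j^*\mI_n\otimes L\otimes A\to0.
\end{equation}
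Pushing forward to $G$ gives
\begin{equation}\label{PushSeq}
0\to Q\otimes A^{-1}\to\HH^0(L)\otimes\mO_G\to j^*L^{[n]}\to W\otimes A^{-1}\to0.
\end{equation}
Let $\mK$ be the universal subbundle on $\Gr=\Gr(s+1,\HH^0(L))$. Then $j$ and \eqref{PushSeq} define a morphism
$\iota\colon G\to S^{[n]}\times\Gr$ with $\iota^*\mK=Q\otimes A^{-1}$.

\begin{lemma}\label{ZeroLocus}
We have $\iota_*[G]=c_{n(s+1)}(\mK^\vee\otimes L^{[n]})$.
\end{lemma}
\begin{proof}
Let $D\subset S^{[n]}\times\Gr$ be the zero scheme of the evaluation map $\mK\to L^{[n]}$.
As $\chi(I_Z\otimes L)=s-r+2$, it follows from \eqref{hone} that $h^0(I_Z\otimes L)=s+1$ at every point of $D$.
So on $D$, the map $(\HH^0(L)\otimes\mO_D)/\mK\to L^{[n]}$ is injective on fibres, and its cokernel $C$ is locally free of rank $r-1$.
The direct images of $\mI_n\otimes L$ on $D$ are thus the bundles $\mK$ and $C$, in degrees zero and one.
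By relative Serre duality, $\id_C$ defines an extension of $\mI_n\otimes L$ by $C$ on $S\times D$.
Its fibres are stable with Mukai vector $(r,L,s)$, so it gives a morphism $D\to G$.

The composition $D\to G\to D$ is the identity by construction. For $(E,W)\in G$, the map $W^\vee\to\Ext^1(I_Z\otimes L,\mO_S)$
is injective because $\Hom(E,\mO_S)=0$, hence bijective. So $G\to D\to G$ is the identity on closed points, and therefore the identity.
We conclude that $\iota$ maps $G$ isomorphically onto $D$. Finally, $h^0(L)=rs+2$ gives
\[\dim(S^{[n]}\times\Gr)-n(s+1)=2n-(r-1)(s+1)=2+(r-1)(s+1)=\dim G,\]
so $D$ has the expected dimension.
\end{proof}

\begin{proposition}\label{Taut}
After tensoring $\mE$ with a suitable line bundle from $M$, the following holds.
If $\alpha,\beta\in\CH^*(S\times M)$ are integral polynomials in the Chern classes of $\mE$,
then $\beta^t\circ\alpha\in\CH^*(S\times S)$ is the sum of a decomposable class and a class supported on the diagonal.
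\end{proposition}
\begin{proof}
Let $R\subset\CH^*(G)$ be the subring generated by the Chern classes of $\iota^*\mK$ and $j^*L^{[n]}$.
The Picard group of a fibre of $p$ is generated by $h=c_1(Q)=-c_1(W)$.
Taking determinants in \eqref{UnivSeq} and \eqref{PushSeq}, we find on this fibre
\[c_1(A)=h,\qquad c_1(\iota^*\mK)=-sh,\qquad c_1(j^*L^{[n]})=(s-r)h.\]
Because $r$ and $s$ are coprime, there is a line bundle $B$ on $M$ with $c_1(A\otimes p^*B)\in R$.
Replacing $\mE$ by $\mE\otimes B$ tensors $W$, $Q$ and $A$ with $p^*B$, and does not change $\iota$.
So we may assume $c_1(A)\in R$. By \eqref{PushSeq}, all Chern classes of $Q$ and $W$ then lie in $R$.
In particular, $R$ contains $\xi=c_{s+1}(Q)^{r-1}$, which satisfies $p_*\xi=[M]$.

Thus $\beta^t\circ\alpha$ is the pushforward of $\xi\cdot p^*\alpha^{(1)}\cdot p^*\beta^{(2)}$ from $G\times S\times S$,
where the superscripts refer to the two copies of $S$.
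By \eqref{UnivSeq}, this class is the pullback under $\iota$ of an integral polynomial in the Chern classes of $\mK$, of $L^{[n]}$,
and of the two copies of $\mI_n$ and of $L$. By Lemma~\ref{ZeroLocus}, its pushforward to $S^{[n]}\times\Gr\times S\times S$
is again such a polynomial. Integrating over $\Gr$ and restricting to $U$, we get an element of $R_n$.
So $(\beta^t\circ\alpha)|_U\in R_0$ by Lemma~\ref{IntegralEGL}, and the localization sequence finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Admissible}}
Put $\gamma=c_2(\mE)$. Tensoring $\mE$ with a line bundle changes $\gamma$ by a decomposable class, which does not affect admissibility.

\medskip
We first consider $\gamma^t\circ\gamma$. Call a class in $K_0$ of a product decomposable if it is a sum of exterior products.
Such classes have decomposable Chern classes, and remain decomposable under convolution with any class.
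Let $F^\bullet K_0$ be the filtration by codimension of support. The map from $\CH^*$ to its associated graded ring is compatible with
products, flat pullback and proper pushforward. In codimension two it is an isomorphism with inverse $-c_2$
\cite[Ex.~15.1.5,~15.3.6]{Fulton}. The class
\[\varepsilon=[\mE]-[\det\mE]-(r-1)[\mO]\]
lies in $F^2K_0$, differs from $[\mE]$ by a decomposable class, and has $c_2(\varepsilon)=c_2(\varepsilon^\vee)=\gamma$.
The inverse of the equivalence defined by $\mE$ has kernel $\mE^\vee[2]$.
So the convolution of $\varepsilon$ and $\varepsilon^\vee$ over $M$ is $[\mO_\Delta]+\kappa$, with $\kappa\in F^2K_0(S\times S)$ decomposable.
Applying $-c_2$, we get $\gamma^t\circ\gamma=\Delta_S-c_2(\kappa)$.
Convolution over $S$ shows in the same way that $\gamma\circ\gamma^t-\Delta_M$ is decomposable.

\medskip
It remains to show that $\theta=\theta(\mE)$ is decomposable modulo two. If $r=1$, then $M\cong S$ and $\mE$ is the ideal sheaf of
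the diagonal up to a line bundle. In this case the claim follows from $\Sq^2\Delta=\Delta_*(K_S)=0$. So let $r\geq2$.

Suppose that $\Pic(S)=\Z L$, and normalize $\mE$ as in Proposition~\ref{Taut}.
Then $\theta^t\circ\gamma\in\CH^3(S\times S)$ is a decomposable class plus a multiple of $\Delta_*L$.
The class $\Delta_*L$ is itself decomposable, as in \cite{BV}: the system $|L|$ contains a rational curve, and the diagonal of $\PP^1$ is decomposable.
So $\theta^t\circ\gamma\circ\gamma^t$ is decomposable. It differs from $\theta^t$ by a decomposable class, hence $\theta$ is decomposable.

In general, $(S,L)$ is a fibre of a family of polarized K3 surfaces over a smooth connected curve $B$ whose geometric generic fibre
has Picard group $\Z L$. The relative moduli space is smooth and projective over $B$ and carries a universal sheaf,
see \cite[Sec.~4.3,~4.6,~6.2]{HL}. The algebraic closure of $\C(B)$ is isomorphic to $\C$.
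So on the geometric generic fibre, $\theta$ is the sum of a decomposable class and a class divisible by two.
After a finite base change, such a relation holds on the generic fibre.
The specialization map on Chow groups commutes with Chern classes and exterior products \cite[Sec.~20.3]{Fulton}.
Hence such a relation holds on $S\times M$ as well. \qed

\section{Stable homotopy equivalence of K3 surfaces}
We now combine the previous sections. Recall that two K3 surfaces are derived equivalent if and only if their
transcendental lattices are Hodge isometric. This is the theorem of Mukai and Orlov, see \cite[Cor.~16.3.7]{HuyK3}.
The negative of an admissible correspondence is admissible. So Theorem~\ref{Admissible} and Proposition~\ref{NormalForm} give the following.

\begin{corollary}\label{AllIsometries}
For K3 surfaces $S$ and $S'$, every Hodge isometry $T(S)\to T(S')$ is induced by an admissible correspondence. \qed
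\end{corollary}

\subsection{The two Torelli theorems}

\begin{theorem}\label{Blowups}
Let $X=\Bl_xS$ and $Y=\Bl_{x'}S'$ for K3 surfaces $S$ and $S'$.
Every Hodge isometry $\varphi\colon T(S)\to T(S')$ is induced by an isomorphism $\Sigma^\infty X_+\cong\Sigma^\infty Y_+$.
If $S$ has no real multiplication, then every such isomorphism induces a Hodge isometry $T(S)\to T(S')$.
\end{theorem}
\begin{proof}
Let $\gamma\in\CH^2(S\times S')$ be an admissible correspondence inducing $\varphi$.
Let $\sigma,\sigma'$ be the two contractions, with graphs $\Gamma,\Gamma'$ and exceptional curves $e,e'$. Put
\[\widehat\gamma=(\sigma\times\sigma')^*\gamma=\Gamma'^t\circ\gamma\circ\Gamma.\]
We have $\Gamma\circ\Gamma^t=\Delta_S$, and $\Gamma^t\circ\Gamma-\Delta_X$ is a multiple of $e\times e$; likewise for $\Gamma'$.
So $\widehat\gamma$ satisfies the first two conditions for admissibility.
The class $\Sq^2\widehat\gamma=(\sigma\times\sigma')^*\Sq^2\gamma$ is decomposable, and so is
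$K_Y\cdot\widehat\gamma=\sigma^*(\gamma|_{S\times\{x'\}})\times e'$. Thus $\widehat\gamma$ is admissible.
Now apply Proposition~\ref{Realize} to the extension $f$ of $\varphi$ from Proposition~\ref{Extension}(ii).

Conversely, an isomorphism of suspension spectra gives an invertible integral correspondence,
hence a Hodge isomorphism on $\HH^2$. The second claim then follows from Lemma~\ref{NoRM}.
\end{proof}

\begin{theorem}\label{Torelli}
A Hodge isometry $\varphi\colon T(S)\to T(S')$ is induced by an isomorphism $\Sigma^\infty S_+\cong\Sigma^\infty S'_+$
if and only if $\delta(\varphi)=\pm1$. If $S$ has no real multiplication, the four conditions of Theorem~\ref{MainB} are equivalent.
\end{theorem}
\begin{proof}
An isomorphism of suspension spectra induces a Hodge isomorphism on $\HH^2$, so the condition $\delta(\varphi)=\pm1$ is necessary by
Proposition~\ref{Extension}(i). If it holds, then $\varphi$ extends to a Hodge isomorphism on $\HH^2$.
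By Corollary~\ref{AllIsometries}, Proposition~\ref{Realize} applies to this extension.

In Theorem~\ref{MainB}, this proves (iv) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) hold by functoriality.
Lemma~\ref{NoRM} and Proposition~\ref{Extension}(i) give (iii) $\Rightarrow$ (iv).
\end{proof}

\begin{remark}
The hypothesis on real multiplication enters only through Lemma~\ref{NoRM}.
Our method says nothing about Hodge isomorphisms that are not isometric on $T(S)$.
For surfaces with real multiplication we therefore obtain sufficient conditions for stable homotopy equivalence, but no classification.
\end{remark}

\subsection{Consequences and examples}
The next two statements hold for all K3 surfaces.

\begin{corollary}\label{Count}
The number of stable homotopy types among the Fourier--Mukai partners of $S$ is at most the order of
$\{u\in\Z/m\Z\mid u^2=1\}/\pm1$. In particular, all partners are stably homotopy equivalent
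when $m$ is $1$, $2$, $4$, $p^k$ or $2p^k$ for an odd prime $p$.
\end{corollary}
\begin{proof}
Choose a Hodge isometry $\varphi_i\colon T(S)\to T(S_i)$ for each partner $S_i$.
If $\delta(\varphi_i)=\delta(\varphi_j)$, then Theorem~\ref{Torelli} applies to $\varphi_j\circ\varphi_i^{-1}$.
Now use Proposition~\ref{Extension}(iii).
\end{proof}

Kuznetsov and Shinder \cite{KS} conjectured that derived equivalent K3 surfaces have the same class in the Grothendieck ring of varieties
with the affine line inverted. We obtain the image of this equality in motivic homotopy theory.

\begin{corollary}
Derived equivalent K3 surfaces have the same class in the Grothendieck group of compact objects of $\SH(\C)$.
\end{corollary}
\begin{proof}
The blow-up triangle gives $[\Bl_xS]=[S]+[\PP^1]-[\mathrm{pt}]$ in this group. Apply Theorem~\ref{Blowups}.
\end{proof}

K3 surfaces of Picard number two can have many Fourier--Mukai partners \cite{Oguiso,Stellari}.
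This shows that the suspension spectrum does not determine a K3 surface, even up to a bounded number of choices.

\begin{example}
Let $p$ be an odd prime. For $k$ prime to $p$, let $N_k$ be the lattice with basis $f,h$ and Gram matrix
$\left(\begin{smallmatrix}0&p\\p&2k^2\end{smallmatrix}\right)$. Take a K3 surface $S_1$ with $\NS(S_1)\cong N_1$.
Over $\Z_p$, the basis $kf,k^{-1}h$ identifies $N_k$ with $N_1$, so these lattices have isomorphic discriminant forms.
By gluing and the surjectivity of the period map, there is a K3 surface $S_k$ with $\NS(S_k)\cong N_k$ and $T(S_k)$ Hodge isometric to $T(S_1)$.
Here $m=1$, so all $S_k$ are stably homotopy equivalent.

The lattice $N_k$ has exactly two isotropic lines. The line $\Z f$ determines $\pm h$ modulo $f$, and hence determines $k^2$ modulo $p$.
So at least $(p-1)/4$ of the surfaces $S_k$ are pairwise non-isomorphic.
\end{example}

In Picard number one the situation is the opposite, and the blow-up in Theorem~\ref{MainA} is needed.

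\begin{example}
Let $\Pic(S)=\Z L$ with $(L)^2=d$, and suppose that $S$ has no real multiplication.
Then $m=d$, and $\delta(\varphi)$ is the multiplier of $\overline\varphi$ on $\Z/d\Z$.
If it is $\pm1$, then $\varphi$ extends to a Hodge isometry on $\HH^2$.
By Theorem~\ref{Torelli} and the global Torelli theorem, every K3 surface stably homotopy equivalent to $S$ is isomorphic to $S$.

For instance, a very general cubic fourfold of discriminant $d=42$ has two associated K3 surfaces, $S$ and $M_L(3,L,7)$.
Brakkee \cite[Sec.~3]{Brakkee} computed the multiplier relating them to be $d/3-1=13$.
These two surfaces are therefore not stably homotopy equivalent, but their blow-ups in one point are.
\end{example}

\begin{thebibliography}{HLOY03}

\bibitem[AF15]{AF} A.~Asok and J.~Fasel, \emph{Secondary characteristic classes and the Euler class},
Doc. Math., Extra Vol. Merkurjev (2015), 7--29.

\bibitem[Bac18]{Bachmann} T.~Bachmann, \emph{On the conservativity of the functor assigning to a motivic spectrum its motive},
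Duke Math. J. \textbf{167} (2018), 1525--1571.

\bibitem[BV04]{BV} A.~Beauville and C.~Voisin, \emph{On the Chow ring of a K3 surface},
J. Algebraic Geom. \textbf{13} (2004), 417--426.

\bibitem[BO74]{BO} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

\bibitem[Bra18]{Brakkee} E.~Brakkee, \emph{Two polarized K3 surfaces associated to the same cubic fourfold},
arXiv preprint, 2018.

\bibitem[Bro03]{Brosnan} P.~Brosnan, \emph{Steenrod operations in Chow theory},
Trans. Amer. Math. Soc. \textbf{355} (2003), 1869--1903.

\bibitem[DG99]{DG} P.~Diaconis and R.~Graham, \emph{The graph of generating sets of an abelian group},
Colloq. Math. \textbf{80} (1999), 31--38.

\bibitem[Efi18]{Efimov} A.~Efimov, \emph{Some remarks on L-equivalence of algebraic varieties},
Selecta Math. \textbf{24} (2018), 3753--3762.

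\bibitem[EGL01]{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface},
J. Algebraic Geom. \textbf{10} (2001), 81--100.

\bibitem[Fel21]{Feld} N.~Feld, \emph{Morel homotopy modules and Milnor--Witt cycle modules},
Doc. Math. \textbf{26} (2021), 617--659.

\bibitem[FV21]{FV} L.~Fu and C.~Vial, \emph{A motivic global Torelli theorem for isogenous K3 surfaces},
Adv. Math. \textbf{383} (2021), 107674.

\bibitem[Ful98]{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HLOY03]{HLOY} S.~Hosono, B.~Lian, K.~Oguiso and S.-T.~Yau, \emph{Fourier--Mukai partners of a K3 surface of Picard number one},
Contemp. Math. \textbf{322} (2003), 43--55.

\bibitem[Huy16]{HuyK3} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem[Huy18]{HuyD} D.~Huybrechts, \emph{Motives of derived equivalent K3 surfaces},
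Abh. Math. Semin. Univ. Hambg. \textbf{88} (2018), 201--207.

\bibitem[Huy19]{HuyI} D.~Huybrechts, \emph{Motives of isogenous K3 surfaces},
Comment. Math. Helv. \textbf{94} (2019), 445--458.

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Int]{IntK3} \emph{Integral Chow motives of derived equivalent K3 surfaces}, as cited in \cite{TateStable}.

\bibitem[KS18]{KS} A.~Kuznetsov and E.~Shinder, \emph{Grothendieck ring of varieties, D- and L-equivalence, and families of quadrics},
Selecta Math. \textbf{24} (2018), 3475--3500.

\bibitem[Mar01]{Markman} E.~Markman, \emph{Brill--Noether duality for moduli spaces of sheaves on K3 surfaces},
J. Algebraic Geom. \textbf{10} (2001), 623--694.

\bibitem[MN19]{MN} D.~Maulik and A.~Negu\c{t}, \emph{Lehn's formula in Chow and conjectures of Beauville and Voisin},
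arXiv:1904.05262.

\bibitem[MVW06]{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Amer. Math. Soc., 2006.

\bibitem[Mor04]{Morel04} F.~Morel, \emph{On the motivic $\pi_0$ of the sphere spectrum},
in: Axiomatic, enriched and motivic homotopy theory, Kluwer, 2004, 219--260.

\bibitem[Mor12]{Morel12} F.~Morel, \emph{$\mathbb{A}^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[Neg19]{Negut} A.~Negu\c{t}, \emph{The Chow of $S^{[n]}$ and the universal subscheme}, arXiv:1912.03287.

\bibitem[Ogu02]{Oguiso} K.~Oguiso, \emph{K3 surfaces via almost-primes}, Math. Res. Lett. \textbf{9} (2002), 47--63.

\bibitem[Orl05]{Orlov} D.~Orlov, \emph{Derived categories of coherent sheaves and motives},
Russian Math. Surveys \textbf{60} (2005), 1242--1244.

\bibitem[OVV07]{OVV} D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms},
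Ann. of Math. \textbf{165} (2007), 1--13.

\bibitem[Rio05]{Riou} J.~Riou, \emph{Dualit\'e de Spanier--Whitehead en g\'eom\'etrie alg\'ebrique},
C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 431--436.

\bibitem[RS\O19]{RSO} O.~R\"ondigs, M.~Spitzweck and P.~A.~\O stv\ae r, \emph{The first stable homotopy groups of motivic spheres},
Ann. of Math. \textbf{189} (2019), 1--74.

\bibitem[Ste04]{Stellari} P.~Stellari, \emph{Some remarks about the FM-partners of K3 surfaces with Picard numbers 1 and 2},
Geom. Dedicata \textbf{108} (2004), 1--13.

\bibitem[Tat26]{TateStable} \emph{Tate-stable equivalence of motives}, arXiv:2612.40983.

\bibitem[Tot03]{Totaro} B.~Totaro, \emph{Non-injectivity of the map from the Witt group of a variety to the Witt group of its function field},
J. Inst. Math. Jussieu \textbf{2} (2003), 483--493.

\bibitem[Voi08]{Voisin} C.~Voisin, \emph{On the Chow ring of certain algebraic hyper-K\"ahler manifolds},
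Pure Appl. Math. Q. \textbf{4} (2008), 613--649.

\bibitem[Yos99]{Yoshioka} K.~Yoshioka, \emph{Some examples of Mukai's reflections on K3 surfaces},
J. Reine Angew. Math. \textbf{515} (1999), 97--123.

\end{thebibliography}

\end{document}
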